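\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\eps{\varepsilon}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
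\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rat}{RatCurves}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Serre relations and homogeneity of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J45; Secondary 14D06, 14M15, 14M17}

\begin{abstract}
We give a short proof of a theorem of Occhetta, Sol\'a Conde and Wi\'sniewski: if a Fano manifold of Picard number one carries an unsplit complete family of rational curves whose evaluation map is smooth with rational homogeneous fibers, then it is rational homogeneous. On the way we reprove the characterization of complete flag manifolds by their $\P^1$-bundles. Vector fields along these bundles satisfy Serre's relations up to terms of lower order. This yields a degeneration of the manifold to $G/B$, and $G/B$ is locally rigid.
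\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rational homogeneous manifolds are covered by lines, and much work has gone into recognizing them from the behavior of these curves. The best known problem of this kind is the Campana--Peternell conjecture on Fano manifolds with nef tangent bundle. The common difficulty is that a group action has to be produced from hypotheses that mention none.

For complete flag manifolds this was done by Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW}. To a Fano manifold $Y$ all of whose elementary contractions are $\P^1$-bundles they attach a root system, hence a model $G/B$. They then prove that $Y\cong G/B$ by comparing Bott--Samelson varieties. That comparison depends on the Dynkin type, and ${\rm F}_4$ needs a separate argument. The Fano hypothesis was removed in \cite[Appendix A]{OSW}, by reduction to \cite{OSWW}.

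In Section \ref{sec:serre} we prove this characterization directly. The idea is that a section of $\cO_{\P^1}(d)$ is killed by $d+1$ derivatives. Along the $\P^1$-bundles of $Y$ this fact gives two sets of differential equations, whose leading terms are exactly the defining relations of an irreducible $G$-module. Taking leading terms at one point therefore embeds an associated graded ring of the coordinate ring of $Y$ into the coordinate ring of $G/B$. The symmetry of the Hilbert polynomial forces this embedding to be onto. So $Y$ degenerates to $G/B$, and it is isomorphic to $G/B$ because the latter is locally rigid (Theorem \ref{thm:flag}).

In Section \ref{sec:app} we deduce the main theorem of Occhetta, Sol\'a Conde and Wi\'sniewski \cite[Theorem 1.1]{OSW}:

\begin{theorem}\label{thm:main}
Let $\cM\stackrel{p}{\longleftarrow}\cU\stackrel{q}{\longrightarrow}X$ be an unsplit dominating complete family of rational curves on a Fano manifold $X$ of Picard number one. If $q$ is smooth and all its fibers are rational homogeneous, then $X$ is rational homogeneous.
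\end{theorem}

As in \cite{OSW}, we pass to the flag bundle associated with $q$ and find one more $\P^1$-bundle structure on it. There this step rests on Grothendieck's theorem for principal bundles and a study of minimal sections. Here it comes from the fact that a self-dual subbundle of a trivial vector bundle on $\P^1$ is trivial. The whole proof uses no result of \cite{OSW} or \cite{OSWW}, no Bott--Samelson varieties, no description of Mori cones and no case distinction. Besides standard facts on rational curves and group actions, it needs only the classical theorems recalled in Section \ref{sec:prelim}.

Several of the ingredients have been used before. The construction of the root system in Section \ref{ssec:roots} is that of \cite[Section 2]{OSWW}, and rests on the duality behind Demazure's proof of Bott's theorem \cite{Dem}. Serre's relations were applied to distributions spanned by rational curves by Hwang and Mok \cite{HM} and by Q.~Li \cite{Li}, who then appeal to the theory of Cartan connections. The order of vanishing that we use comes from Morimoto's weighted jets \cite{Mor}, with which Neusser \cite{Neu} bounds solution spaces of overdetermined systems. To our knowledge, what is new is the combination of such a bound with the Hilbert polynomial to produce a degeneration, and the short proof of Lemma \ref{lem:levi}.

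There are also results that go further in other directions. Mok \cite{Mok} and Hong and Hwang \cite{HH} need a hypothesis only at a general point of $X$, but they prescribe the projective embedding of the variety of minimal rational tangents. Grojnowski and Shepherd-Barron \cite{GSB} extend the characterization of $G/B$ to general base schemes; we know that paper only through its statements and have not compared the proofs. A recent preprint of Jiang and J.~Li on the Campana--Peternell conjecture obtains the conclusion of Theorem \ref{thm:main} with no assumption on the fibers, by an argument of more than a hundred pages \cite[Theorem 35.2]{JL}. None of these results is used below.

\medskip

\noindent{\bf Conventions:} We work over $\C$. A {\it $\P^1$-bundle} is a smooth morphism of smooth projective varieties all of whose fibers are projective lines; it need not come from a vector bundle. Local arguments take place in the analytic topology, and we use GAGA without comment. Line bundles are often written additively.

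\section{Rational homogeneous manifolds}\label{sec:prelim}

Let $G$ be a simply connected semisimple group with Borel subgroup $B$, simple roots $\alpha_1,\dots,\alpha_n$ and simple coroots $\alpha_1^\vee,\dots,\alpha_n^\vee$. Let $\rho$ be the weight with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. For a dominant integral weight $\lambda$, let $V_\lambda$ be the irreducible module with highest weight vector $e_\lambda$ of weight $\lambda$. Weyl's formula \cite[24.3]{Hum} reads
\begin{equation}\label{eq:weyl}
\dim V_\lambda=\Pi(\lambda):=\prod_{\gamma}\frac{\langle\lambda+\rho,\gamma\rangle}{\langle\rho,\gamma\rangle},
\end{equation}
where $\gamma$ runs over the positive coroots.

Let $A=\bigoplus_kA_k$ be the free associative algebra on letters $x_1,\dots,x_n$, graded by the length of words. It acts on every $G$-module, with $x_i$ acting as a fixed nonzero root vector of weight $-\alpha_i$. The next statement combines Serre's presentation of the Lie algebra generated by these root vectors \cite[Ch.~VI, \S4]{Ser} with the presentation of $V_\lambda$ as a quotient of a Verma module \cite[21.4]{Hum}.

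\begin{theorem}[Serre, Harish-Chandra]\label{thm:presentation}
The map $A\to V_\lambda$, $a\mapsto ae_\lambda$, is surjective. Its kernel is spanned by the homogeneous elements
\begin{equation}\label{eq:relations}
a\,\big((\ad x_i)^{1-\langle\alpha_j,\alpha_i^\vee\rangle}x_j\big)\,b\quad(i\neq j),\qquad\qquad a\,x_i^{\langle\lambda,\alpha_i^\vee\rangle+1},
\end{equation}
where $a$ and $b$ are words.
\end{theorem}

We thus identify $V_\lambda^*$ with the space of elements of $\bigoplus_kA_k^*$ that vanish on (\ref{eq:relations}). For a word $w$ and a set $I$ of positions in $w$, let $w_I$ and $w_{I^c}$ be the subwords in the positions $I$ and in the remaining ones. The {\it shuffle product} of two linear forms on $A$ is defined by
\begin{equation}\label{eq:shuffle}
(\phi\psi)(w):=\sum_I\phi(w_I)\,\psi(w_{I^c}).
\end{equation}

\begin{remark}\label{rem:ring}
Let $\lambda$ be regular, so that the orbit of the line $\C e_\lambda$ is isomorphic to $G/B$. The homogeneous coordinate ring of this orbit is
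$$
S(\lambda):=\bigoplus_{m\geq0}V_{m\lambda}^*
$$
with the shuffle product. This is well known (compare \cite{Lec}). Indeed, the vectors $(ge_\lambda)^{\otimes m}$, $g\in G$, span a copy of $V_{m\lambda}$. So the coordinate ring is $V_{m\lambda}^*$ in degree $m$, and its multiplication is dual to the $G$-maps $V_{\mu+\nu}\to V_\mu\otimes V_\nu$ sending $e_{\mu+\nu}$ to $e_\mu\otimes e_\nu$, for multiples $\mu,\nu$ of $\lambda$. This multiplication is (\ref{eq:shuffle}), because $w(e_\mu\otimes e_\nu)=\sum_Iw_Ie_\mu\otimes w_{I^c}e_\nu$.
\end{remark}

Finally we recall Bott's vanishing theorem \cite[Theorem VII]{Bott}, with its usual consequence in deformation theory \cite[\S4.2]{Kod}.

\begin{theorem}[Local rigidity]\label{thm:rigid}
If $F$ is rational homogeneous, then $H^1(F,T_F)=0$. Hence a proper holomorphic submersion whose fiber over some point is $F$ is a product over a neighborhood of that point.
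\end{theorem}

\section{Manifolds with many $\P^1$-bundles: Serre's relations}\label{sec:serre}

\begin{setup}\label{set:Y}
In this section $Y$ is a smooth projective variety, and $\pi_i:Y\to Y_i$, $i=1,\dots,n$, are $\P^1$-bundles whose fiber classes $\Gamma_1,\dots,\Gamma_n$ form a basis of the real vector space $N_1(Y)$. We write $K_i$ for the relative canonical bundle of $\pi_i$, so that $K_i\cdot\Gamma_i=K_Y\cdot\Gamma_i=-2$.
\end{setup}

We start with a standard observation (compare \cite[Appendix A]{OSW}).

\begin{lemma}\label{lem:chains}
Any two points of $Y$ are joined by a chain of fibers of the $\pi_i$.
\end{lemma}

\begin{proof}
By the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[IV.4.16]{Kol}, there is a proper surjective morphism $Y^0\to Z^0$, defined on a dense open subset of $Y$, whose fibers are equivalence classes for the relation of being joined by such a chain. If $\dim Z^0>0$, the closure of the preimage of a general hypersurface of $Z^0$ is a nonzero effective divisor that misses a general fiber. It has degree zero on every $\Gamma_i$, so it is numerically trivial. This is impossible on a projective variety. Thus $Z^0$ is a point and $Y^0=Y$.
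\end{proof}

\subsection{Two differential equations}\label{ssec:equations}

Fix a point $y\in Y$, and let $\cO$ be the ring of germs of holomorphic functions at $y$. For each $i$, choose a trivialization $\pi_i^{-1}(\Omega_i)\cong\Omega_i\times\P^1$ over a coordinate neighborhood of $\pi_i(y)$, and an affine coordinate $t_i$ on $\P^1$ that is finite at $y$. Set $v_i:=\partial/\partial t_i$. We let $A$ act on $\cO$, with $x_i$ acting as $v_i$.

\begin{definition}
We denote by $\cD_k$ the left $\cO$-module of differential operators spanned by the products $v_{i_1}\cdots v_{i_r}$ with $0\leq r\leq k$.
\end{definition}

The Leibniz rule gives $\cD_k\cD_l\subset\cD_{k+l}$. In particular $\cD_k$ does not change if each $v_i$ is replaced by another local generator of the relative tangent bundle $T_{\pi_i}$.

\begin{lemma}\label{lem:equations}
With the notation above, the following hold.
\begin{itemize}
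\item[(a)] Let $L$ be a line bundle with $d:=L\cdot\Gamma_i\geq0$, and let $f\in\cO$ be the expression of a global section of $L$ in a frame at $y$. Then $v_i^{d+1}f\in\cD_df$.
\item[(b)] If $i\neq j$, then $d:=K_j\cdot\Gamma_i\geq0$ and $(\ad v_i)^{d+1}v_j\in\cD_{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
After shrinking $\Omega_i$, a line bundle of degree $d$ on the fibers of $\pi_i$ is isomorphic over $\Omega_i\times\P^1$ to the pull-back of $\cO_{\P^1}(d)$. So, in any frame at $y$, its sections over $\Omega_i\times\P^1$ have the form $uh$. Here $u\in\cO$ is a unit that does not depend on the section, and $h$ is a polynomial in $t_i$ of degree at most $d$, with coefficients holomorphic on $\Omega_i$.

In case (a) it follows that $f$ is killed by $u\,v_i^{d+1}u^{-1}$, and this operator lies in $v_i^{d+1}+\cD_d$.

For (b), let $z_l$ be the coordinates on $\Omega_i$. The restrictions of the forms $dz_l$ to $T_{\pi_j}$ are sections of $K_j$ over $\Omega_i\times\P^1$. In the frame dual to $v_j$ their expressions are $v_j(z_l)$, so $v_j(z_l)=uh_l$ as above. They are not all zero, since $\pi_i$ contracts no fiber of $\pi_j$. Hence $d\geq0$, and
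$$
v_j=u\xi+cv_i,\qquad\text{where }\ \xi:=\sum_lh_l\frac{\partial}{\partial z_l},\quad c\in\cO.
$$
Then $\xi\in\cD_1$ and $(\ad v_i)^{d+1}\xi=0$. By the Leibniz rule, $(\ad v_i)^{d+1}v_j$ is an $\cO$-linear combination of $v_i$ and the fields $(\ad v_i)^k\xi$ with $k\leq d$. All of these lie in $\cD_{d+1}$.
\end{proof}

\subsection{The root system of $Y$}\label{ssec:roots}

This step follows \cite[Section 2]{OSWW}; we include the proof. By Riemann--Roch, the Euler characteristic of line bundles extends to a nonzero polynomial function $\chi$ on $N^1(Y)$.

\begin{proposition}\label{prop:roots}
The classes $\alpha_i:=-K_i\in N^1(Y)$ and $\alpha_i^\vee:=\Gamma_i\in N_1(Y)$ are the simple roots and coroots of a simply connected semisimple group $G$. Moreover, $\chi$ is divisible by the polynomial $\Pi$ of (\ref{eq:weyl}).
\end{proposition}

\begin{proof}
We claim that, for all $L\in N^1(Y)$,
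\begin{equation}\label{eq:symmetry}
\chi\big(L+(L\cdot\Gamma_i+1)K_i\big)=-\chi(L).
\end{equation}
The double of any line bundle of degree $s\geq0$ on $\Gamma_i$ has the form $\pi_i^*N-sK_i$, with $N$ a line bundle on $Y_i$. Such classes are Zariski dense in $N^1(Y)$, so we may assume $L=\pi_i^*N-sK_i$. Set $\cE:=\pi_{i*}(-sK_i)$. Then $\chi(L)=\chi(Y_i,N\otimes\cE)$. By relative duality the left side of (\ref{eq:symmetry}) is
$$
\chi\big(\pi_i^*N+(s+1)K_i\big)=-\chi(Y_i,N\otimes\cE^*).
$$
The bundle $\cE$ is associated with the self-dual representation $H^0(\P^1,T_{\P^1}^{\otimes s})$ of the structure group $\PGL(2)$. So $\cE\cong\cE^*$, and the claim follows.

Let $W$ be the group generated by the reflections $r_i(D):=D-(D\cdot\Gamma_i)\alpha_i$ of $N^1(Y)$. It acts dually on $N_1(Y)$, by $r_i(C)=C-(\alpha_i\cdot C)\Gamma_i$. Set $\rho:=-K_Y/2$, so that $\rho\cdot\Gamma_i=1$, and $\Psi(D):=\chi(D-\rho)$. Equation (\ref{eq:symmetry}) says that $\Psi\circ r_i=-\Psi$. Hence $\Psi$ vanishes on each $\Gamma_i^\perp$, and then on $\gamma^\perp$ for every $\gamma$ in
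$$
\Phi^\vee:=W\{\Gamma_1,\dots,\Gamma_n\}.
$$
A nonzero polynomial vanishes on only finitely many hyperplanes, and the elements of $\Phi^\vee$ are primitive vectors of the $W$-stable lattice $\bigoplus_i\Z\Gamma_i$. So $\Phi^\vee$ is finite. As it spans $N_1(Y)$, the group $W$ is finite too.

For a $W$-invariant scalar product on $N_1(Y)$ we have $\alpha_j\cdot\Gamma_i=2(\Gamma_j,\Gamma_i)/(\Gamma_j,\Gamma_j)$. These numbers are integers, and they are nonpositive for $i\neq j$ by Lemma \ref{lem:equations}(b). They thus form a generalized Cartan matrix with positive definite symmetrization, that is, the Cartan matrix of a semisimple group \cite[Proposition 4.9]{Kac}. Its Weyl group is $W$ and its set of coroots is $\Phi^\vee$. The positive coroots are pairwise nonproportional linear forms dividing $\Psi$, so $\Pi$ divides $\chi$.
\end{proof}

From now on we regard the class of a line bundle on $Y$ as an integral weight of $G$. Ample classes are dominant and regular.

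\subsection{Initial forms of sections}\label{ssec:initial}

\begin{definition}
For $k\geq0$, let $F^k\subset\cO$ be the space of germs $f$ such that $(wf)(y)=0$ for all words $w$ of length less than $k$. The {\it initial form} $\ini_k(f)\in A_k^*$ of $f\in F^k$ is the linear form $a\mapsto(af)(y)$.
\end{definition}

The kernel of $\ini_k$ is $F^{k+1}$. The Leibniz rule $w(fg)=\sum_I(w_If)(w_{I^c}g)$ shows that, for $f\in F^k$ and $g\in F^l$,
\begin{equation}\label{eq:mult}
fg\in F^{k+l},\qquad\ini_{k+l}(fg)=\ini_k(f)\ini_l(g),
\end{equation}
where the last product is the shuffle product.

Let $L$ be an ample line bundle with class $\lambda$, and set
$$
R:=\bigoplus_{m\geq0}R_m,\qquad R_m:=H^0(Y,mL).
$$
The powers of one frame of $L$ at $y$ embed each $R_m$ in $\cO$. We put $F^kR_m:=F^k\cap R_m$ and $\gr R_m:=\bigoplus_kF^kR_m/F^{k+1}R_m$. By (\ref{eq:mult}), $\gr R:=\bigoplus_m\gr R_m$ is an algebra.

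\begin{lemma}\label{lem:separated}
We have $\bigcap_kF^kR_m=0$. In particular $\dim\gr R_m=\dim R_m$.
\end{lemma}

\begin{proof}
Let $s$ lie in the intersection. On a small open set $U\subset Y$, choose generators $v_i$ of the $T_{\pi_i}$ and a frame of $mL$, and let $f$ be the expression of $s$. The common zero set of the functions $wf$, for all words $w$, does not depend on these choices, by the Leibniz rule. These zero sets therefore glue to a closed subset $Z\subset Y$, which contains $y$.

Let $z\in Z\cap U$. All the derivatives $v_i^r(wf)$ vanish at $z$. So every $wf$ vanishes on the connected component through $z$ of $U\cap\pi_i^{-1}(\pi_i(z))$. Thus $Z$ meets each fiber of each $\pi_i$ in an open and closed subset, and it contains every fiber that it meets. By Lemma \ref{lem:chains}, $Z=Y$. Taking the empty word gives $s=0$.
\end{proof}

\begin{proposition}\label{prop:embedding}
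Initial forms define an injective homomorphism of graded algebras $\gr R\to S(\lambda)$. It is bijective in every sufficiently large degree $m$.
\end{proposition}

\begin{proof}
Let $f\in F^kR_m$, and let $\theta\in A_k$ be one of the elements (\ref{eq:relations}) for the weight $m\lambda$. Then $\theta f\in\cD_{k-1}f$. For elements of the first kind this follows from Lemma \ref{lem:equations}(b), because $(\ad x_i)^{d+1}x_j$ has length $d+2$ and acts as an operator in $\cD_{d+1}$. For those of the second kind it follows by applying the word $a$ to the equation of Lemma \ref{lem:equations}(a). Since $f\in F^k$, every germ in $\cD_{k-1}f$ vanishes at $y$. Hence $\ini_k(f)$ vanishes on $\theta$, and $\ini_k(f)\in V_{m\lambda}^*$ by Theorem \ref{thm:presentation}. The resulting maps $\gr R_m\to V_{m\lambda}^*$ are injective by construction, and multiplicative by (\ref{eq:mult}).

By Lemma \ref{lem:separated} we obtain $h^0(Y,mL)\leq\Pi(m\lambda)$. On the other hand $\chi=Q\,\Pi$ for some polynomial $Q$, by Proposition \ref{prop:roots}. Serre vanishing then gives
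$$
0<Q(m\lambda)=\frac{h^0(Y,mL)}{\dim V_{m\lambda}}\leq1\qquad\text{for }m\gg0.
$$
The polynomial $m\mapsto Q(m\lambda)$ is thus constant. Its value is $Q(0)=\chi(Y,\cO_Y)$, an integer, so it equals $1$.
\end{proof}

\subsection{Degeneration to the flag manifold}\label{ssec:degeneration}

We can now identify $Y$.

\begin{theorem}\label{thm:flag}
Let $Y$ be a smooth projective variety with $\P^1$-bundles $\pi_i:Y\to Y_i$ whose fiber classes form a basis of $N_1(Y)$. Then $Y$ is isomorphic to a complete flag manifold $G/B$.
\end{theorem}

\begin{proof}
Replacing $L$ by a large multiple, we may assume that $R$ is generated by $R_1$ and, by Proposition \ref{prop:embedding}, that $\gr R\cong S(\lambda)$. Consider the Rees algebra
$$
\cR:=\bigoplus_{m\geq0}\cR_m,\qquad\cR_m:=\sum_{k\geq0}\C[\eps]\,\eps^{-k}F^kR_m\subset R_m[\eps,\eps^{-1}].
$$
By Lemma \ref{lem:separated} the filtration of $R_m$ is finite, so $\cR_m$ is a free $\C[\eps]$-module of finite rank. We have
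$$
\cR/\eps\cR\cong\gr R\cong S(\lambda),\qquad\cR/(\eps-c)\cR\cong R\quad\text{for }c\neq0.
$$
All these quotients are generated in degree one. Nakayama's lemma, applied to the maps $\Sym^m\cR_1\to\cR_m$, shows that $\cR$ is too. Hence $\Proj\cR\to\mathbb A^1$ is projective and flat. Its fiber over $0$ is $G/B$ by Remark \ref{rem:ring}, and all its other fibers are isomorphic to $Y$. In particular it is a smooth morphism, and Theorem \ref{thm:rigid} gives $Y\cong G/B$.
\end{proof}

\section{An application to unsplit families of rational curves}\label{sec:app}

In this section $X$, $p$ and $q$ are as in Theorem \ref{thm:main}. Thus $\cM$ is a projective irreducible component of $\rat^n(X)$, and $p$ is its universal family. Since $q$ is smooth, so are $\cU$ and $\cM$, and $p$ is a $\P^1$-bundle.

By Theorem \ref{thm:rigid}, $q$ is locally trivial; let $F$ be its fiber and $d:=\dim F$. From now on $G$ denotes the identity component of $\Aut(F)$. It is semisimple, and $F=G/P$ for a parabolic subgroup $P$ \cite[Ch.~3]{Akh}. Fano manifolds are simply connected, so the structure group of $q$ reduces to $G$. In other words, $\cU=E/P$ for a principal $G$-bundle $E\to X$.

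\begin{notation}\label{not:flag}
Choose a Borel subgroup $B\subset P$ and set $Y:=E/B$. This manifold is projective, because $-K_Y$ is ample on the fibers of $Y\to X$. Let $\ell$ be the rank of $G$. The minimal parabolic subgroups $P_i\supsetneq B$ give $\P^1$-bundles $\pi_i:Y\to E/P_i$, $i=1,\dots,\ell$.

Let $\fp\subset\fg$ be the Lie algebras of $P\subset G$, and let $\fn$ be the Lie algebra of the unipotent radical of $P$. We denote by $\cN$ and $\cL$ the bundles of Lie algebras on $\cU$ associated with the $P$-modules $\fn$ and $\fp/\fn$. Then $Y\to\cU$ is the bundle of Borel subalgebras of the fibers of $\cL$. The relative tangent bundle $T_q$ is associated with $\fg/\fp$. Since $\fn=\fp^\perp$ for the Killing form, we have
\begin{equation}\label{eq:killing}
\cN\cong T_q^*,\qquad\cL\cong\cL^*.
\end{equation}
\end{notation}

The next lemma is known; see for instance \cite[Lemma 1.8]{JL}.

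\begin{lemma}\label{lem:splitting}
For every fiber $C$ of $p$ we have $T_q|_C\cong\cO_{\P^1}(-1)^{\oplus d}$.
\end{lemma}

\begin{proof}
Set $f:=q|_C$ and consider the exact sequence
$$
0\to T_q|_C\to T_\cU|_C\to f^*T_X\to0.
$$
Its middle term is $\cO_{\P^1}(2)\oplus\cO_{\P^1}^{\oplus\dim\cM}$. So $H^1(C,f^*T_X)=0$, and $\Hom(\P^1,X)$ is smooth at $f$, with tangent space $H^0(C,f^*T_X)$. Since the family is complete, composition with $q$ identifies the space of parametrizations of fibers of $p$ with $\Hom(\P^1,X)$ near $f$ \cite[II.2.15]{Kol}. The differential of this identification is the map $H^0(C,T_\cU|_C)\to H^0(C,f^*T_X)$, which is therefore bijective. It follows that $H^0(C,T_q|_C)=H^1(C,T_q|_C)=0$, so every summand of $T_q|_C$ has degree $-1$.
\end{proof}

\begin{lemma}\label{lem:levi}
The vector bundle $\cL$ is trivial on every fiber $C$ of $p$.
\end{lemma}

\begin{proof}
By (\ref{eq:killing}) and Lemma \ref{lem:splitting}, $\cN|_C\cong\cO_{\P^1}(1)^{\oplus d}$. The bracket $\bigwedge^2\cN|_C\to\cN|_C$ vanishes, as there are no nonzero maps $\cO_{\P^1}(2)\to\cO_{\P^1}(1)$. So $\fn$ is abelian, and the adjoint action gives a $P$-equivariant map $\fp/\fn\to\End(\fn)$.

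This map is injective. To see this, write $\fg=\fn^-\oplus\fl\oplus\fn$, with $\fl\cong\fp/\fn$ a Levi subalgebra. The kernel is an ideal of $\fl$ that acts trivially on $\fn$, hence also on the dual module $\fn^-$. It is therefore an ideal of $\fg$ contained in $\fp$. Such an ideal acts trivially on $G/P$, and so it is zero because $G\subset\Aut(F)$.

Thus $\cL|_C$ is a subbundle of the trivial bundle $(\cN^*\otimes\cN)|_C$, and its summands have degree at most zero. Being self-dual, it is trivial.
\end{proof}

\begin{corollary}\label{cor:extra}
There is a $\P^1$-bundle $\pi_0:Y\to Y_0$ whose fibers map isomorphically onto fibers of $p$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:levi} and base change, $\cL_0:=p_*\cL$ is a vector bundle with a Lie bracket, and $\cL=p^*\cL_0$ compatibly with the brackets. Let $Y_0$ be the set of Borel subalgebras of the fibers of $\cL_0$, inside a Grassmann bundle over $\cM$. A local section $\sigma$ of $p$ identifies $\cL_0$ with $\sigma^*\cL$. So $Y_0$ is a locally trivial $P/B$-bundle over $\cM$, and a smooth projective variety. We have $Y=\cU\times_\cM Y_0$, and we let $\pi_0$ be the second projection.
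\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma_i\in N_1(Y)$ be the fiber class of $\pi_i$, for $i=0,\dots,\ell$. The classes $\Gamma_1,\dots,\Gamma_\ell$ are independent, because their intersection numbers with the relative anticanonical classes of $\pi_1,\dots,\pi_\ell$ form the Cartan matrix of $G$. They are contracted by $Y\to X$, whereas $\Gamma_0$ is not. Since $X$ is Fano of Picard number one, $b_2(X)=1$, and
$$
\dim N_1(Y)\leq b_2(Y)\leq b_2(X)+b_2(G/B)=1+\ell.
$$
Hence $\Gamma_0,\dots,\Gamma_\ell$ form a basis of $N_1(Y)$. By Theorem \ref{thm:flag}, a connected semisimple group acts transitively on $Y$.

By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, an action of a connected algebraic group descends along any proper morphism $\varphi:Y\to X$ with $\varphi_*\cO_Y=\cO_X$. This applies to our $G/B$-bundle. The induced action on the projective variety $X$ is transitive, so $X$ is rational homogeneous.
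\end{proof}

\begin{remark}
Theorem \ref{thm:flag} assumes neither that $Y$ is Fano nor that the $\Gamma_i$ span extremal rays, so it contains \cite[Theorem A.1]{OSW}. It also contains \cite[Theorem 1.2]{OSWW}, since the extremal rays of a Fano manifold span its space of curve classes.
\end{remark}

\end{document}
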